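\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\gap}{\vspace{0.1in}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\E}{{\rm I\!E}}
\newcommand{\IP}{{\rm I\!P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VaR}{\operatorname{VaR}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\std}{\operatorname{std}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Weak Convexity of Value-at-Risk and Chance Constraints \\ under Log-Concave Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent By Pr\'ekopa's theorem, the value-at-risk (VaR) of a loss is convex if the loss is jointly convex in the decision and in a log-concave random vector. Joint convexity is typically lost when a random coefficient multiplies a decision variable. We show that the theorem then survives up to a quadratic term. For every log-concave distribution, the VaR and the negative logarithm of the probability function are weakly convex, and hence difference-of-convex (dc), wherever the threshold exceeds the essential infimum of the loss. The result covers joint chance constraints and two-stage recourse with random matrices, at every confidence level, with no assumption of symmetry, independence or smoothness. The modulus is expressed through the size of the noise and the gaps between neighboring quantiles, with a constant that is independent of all dimensions. An example attains the bound for the VaR up to a universal factor at every level above one half. As consequences, the VaR of a log-concave portfolio becomes convex after adding a multiple of the standard deviation that depends only on the level, and nearly directional stationary points of the true VaR can be computed from polynomially many samples.
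\end{abstract}

\section{Introduction}

The convexity theory of chance constraints and of the value-at-risk (VaR) rests on a theorem of Pr\'ekopa \cite{Prekopa73}. If $\wt{\xi}$ is a log-concave random vector and $f(x,\xi)$ is {\sl jointly} convex, then $-\log \IP\{ f(x,\wt{\xi}) \leq 0 \}$ and $\VaR_{\alpha}(f(x,\wt{\xi}))$ are convex in $x$. This settles models with a random right-hand side. It does not apply to a portfolio loss $x^T\wt{\xi}$, to a system $\wt{A}x \leq \wt{b}$ with a random matrix, or to a recourse function with a random technology matrix. These losses are convex in $x$ and in $\xi$ separately, but not jointly.

\gap

For such models, convexity is known under special distributional assumptions. At levels $\alpha \geq 1/2$ it holds for a single Gaussian row \cite{Kataoka63,PannePopp63} and for a single symmetric log-concave row \cite{LagoaLiSznaier05,MeyerReisner91}, and for several Gaussian rows with proportional covariances \cite{Prekopa74}. The theory of eventual convexity treats independent rows and certain parametric families at sufficiently high levels \cite{HenrionStrugarek08,AckooijMalick19,ZhangLisser26}. There are also formulas for first and second derivatives under Gaussian or elliptical distributions \cite{AckooijHenrion17,AckooijMalick17}. Beyond these cases, one usually replaces the probability by a conservative convex approximation \cite{NemirovskiShapiro06} or by a difference-of-convex (dc) approximation \cite{CuiLiuPang22,HongYangZhang11}.

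\gap

The starting point of this paper is the question, which motivated Nouiehed, Pang and Razaviyayn \cite{NPR19}, of whether the VaR itself is dc. Wozabal \cite{Wozabal12} and those authors answered it for distributions with finitely many atoms. Their decompositions depend on the atoms and do not pass to continuous distributions. Indeed, the VaR need not be dc under a continuous density (see the remarks in Subsection~\ref{subsec:sharp}).

\gap

We prove that under log-concavity the VaR is dc in a strong sense: the concave part can be taken to be quadratic. For $\alpha \geq 1/2$, the function $\VaR_{\alpha}(f(x,\wt{\xi})) + \frac{\rho}{2}\|x\|^2$ is convex with
\begin{equation} \label{eq:intro}
\rho \, = \, C \left[ \, \frac{L^2\sigma^2 \Delta_+}{\Delta_-^2} + \sqrt{1-\alpha} \ \frac{L \sigma G}{\Delta_-} \, \right].
\end{equation}
Here $C$ is a universal constant, $L$ bounds the coupling between $x$ and $\xi$, $\sigma^2$ bounds the covariance of $\wt{\xi}$, and $G$ is a mean-square Lipschitz constant in $x$. The numbers $\Delta_-$ and $\Delta_+$ bound the distances from the VaR to a lower and a higher quantile. The case $L = 0$ is Pr\'ekopa's theorem. For Gaussian distributions with arbitrary correlations, the second term can be omitted and $C = 5$. To our knowledge, even the qualitative dc property was not known for a joint chance constraint with a general log-concave matrix.

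\gap

The proof begins with the $L^2$ formula for the second derivative of a marginal, a refinement of \cite{BrascampLieb76} that appears in various forms in \cite{BallBartheNaor03,CorderoEskenazis25,CFM04}. Without joint convexity, this formula has a negative term concentrated on the boundary of the safe set $\{ \xi \mid f(x,\xi) \leq t \}$. We absorb that term into a positive term that is discarded in the proof of Pr\'ekopa's theorem. The tool for doing so is a dimension-free trace inequality, which we obtain by optimal transport.

\subsection{Significance of weak convexity}

A function $g$ is {\sl $\rho$-weakly convex} on a convex set if $g + \frac{\rho}{2}\| \bullet \|^2$ is convex there. This property has three uses that a general dc decomposition lacks. First, a weakly convex function is Clarke regular. Thus its Clarke stationary points on a convex set are directional stationary, which is the sharp concept advocated in \cite{NPR19}. Second, the convex majorant $g + \frac{\rho}{2}\| \bullet - \bar{x} \|^2$, which is exact at $\bar{x}$, is available from the single number $\rho$. For a chance constraint it gives a safe convex approximation that contains any prescribed feasible point $\bar{x}$. Third, nearly stationary points of weakly convex functions can be computed with polynomial complexity \cite{DavisDrusvyatskiy19}.

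\subsection{Organization of the paper}

Section~\ref{sec:functions} introduces the class of losses and the main examples. Section~\ref{sec:proof} proves the main results, Theorems~\ref{th:VaR} and \ref{th:probability}. Section~\ref{sec:modulus} evaluates the modulus for portfolios and joint linear constraints, and shows that it is sharp. Section~\ref{sec:computation} treats computation from samples. Section~\ref{sec:recourse} establishes the dc property for the general quadratic recourse function of \cite{NPR19}, which lies outside our class.

\section{Composite Quantile and Probability Functions} \label{sec:functions}

Throughout, $X \subseteq \R^n$ is open and convex, $\| \bullet \|$ is the Euclidean norm, and $C$ denotes universal constants. The random vector $\wt{\xi} \in \R^d$ has a log-concave distribution $\mu$, which may be supported on an affine subspace. We call $\mu$ {\sl $\sigma$-strongly log-concave} if it has a density $e^{-V}$ such that $V - \| \bullet \|^2/(2\sigma^2)$ is convex; the value $+\infty$ is allowed.

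\gap

The loss $f : X \times \R^d \to \R$ is continuous. It is also Lipschitz in $\xi$, uniformly for $x$ in compact sets; this Lipschitz constant enters none of the bounds. We study
\[
q_{\alpha}(x) \, \triangleq \, \VaR_{\alpha}(f(x,\wt{\xi})) \, = \, \min\left\{ \, t \mid \IP\{ f(x,\wt{\xi}) \leq t \} \geq \alpha \, \right\}
\quad \mbox{and} \quad
\varphi(x) \, \triangleq \, \IP\{ f(x,\wt{\xi}) \leq 0 \}
\]
under the following assumptions.

\begin{description}
\item[\rm (A1)] For all $(x^0,\xi^0)$ and $(x^1,\xi^1)$ in $X \times \R^d$ and all $\lambda \in [0,1]$, the point $(x^{\lambda},\xi^{\lambda}) \triangleq (1-\lambda)(x^0,\xi^0) + \lambda (x^1,\xi^1)$ satisfies
\[
f(x^{\lambda},\xi^{\lambda}) \, \leq \, (1-\lambda) f(x^0,\xi^0) + \lambda f(x^1,\xi^1) + L \, \lambda (1-\lambda) \, \| x^1 - x^0 \| \, \| \xi^1 - \xi^0 \|.
\]
\item[\rm (A2)] For each unit vector $h \in \R^n$ there is an $L$-Lipschitz function $\Gamma_h : \R^d \to \R_+$ with $\E \, \Gamma_h(\wt{\xi})^2 \leq G^2$ such that $| f(x+sh,\xi) - f(x,\xi) | \leq |s| \, \Gamma_h(\xi)$ whenever $x$ and $x+sh$ lie in $X$.
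\end{description}

\noindent Assumption (A1) implies that $f$ is convex in each argument, and it is preserved by pointwise maxima. For smooth $f$, it says that the second derivative in a direction $(h,v)$ is at least $-2L\|h\|\|v\|$. Hence it holds for every smooth, separately convex loss with $\| \nabla^2_{x\xi} f \| \leq L$. Assumption (A2) is not needed for strongly log-concave distributions.

\subsection{Convex losses with a random matrix}

Our main example is a convex function of a random affine map. The constants are then statistics of the matrix.

\begin{lemma} \label{lm:composite} \rm
Let $F : \R^m \to \R$ be convex with all subgradients in a compact set $Y$, and let $(\wt{A},\wt{b})$ be jointly log-concave. Then $F(\wt{A}x - \wt{b})$ can be written as $f(x,\wt{\xi})$, where $\wt{\xi}$ is log-concave with identity covariance and (A1) and (A2) hold with
\[
L \, = \, \max_{y \in Y, \, \|h\| = 1} \, \std( y^T \wt{A} h ), \qquad
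G^2 \, = \, \max_{\|h\| = 1} \, \E \max_{y \in Y} \, ( y^T \wt{A} h )^2 .
\]
If $(\wt{A},\wt{b})$ is Gaussian, then $\wt{\xi}$ is standard normal, and thus $1$-strongly log-concave.
\end{lemma}

\noindent {\bf Proof.} Write $(\wt{A},\wt{b}) = (A(\wt{\xi}),b(\wt{\xi}))$, where $A$ and $b$ are affine and $\wt{\xi}$ has mean zero and identity covariance. The affine function $\xi \mapsto y^T A(\xi) h$ has Lipschitz constant $\std(y^T\wt{A}h)$. With $z^{\lambda} \triangleq A(\xi^{\lambda})x^{\lambda} - b(\xi^{\lambda})$, we have
\[
(1-\lambda) z^0 + \lambda z^1 - z^{\lambda} \, = \, \lambda (1-\lambda) \, [ \, A(\xi^1) - A(\xi^0) \, ] \, ( x^1 - x^0 ).
\]
Since $|F(z) - F(z')| \leq \max_{y \in Y} |y^T(z - z')|$, the convexity of $F$ gives (A1). The same bound gives (A2) with $\Gamma_h(\xi) = \max_{y \in Y} |y^T A(\xi) h|$. \hfill $\Box$

\gap

The choice $F(z) = \max_i z_i$ gives the joint chance constraint $\IP\{ \wt{A}x \leq \wt{b} \} \geq \alpha$. The second-stage cost of a linear program with complete recourse is also of this form. So is the negative of $\min_{z \in P} \, [ \, (\wt{A}x - \wt{b})^Tz + \frac{1}{2} z^TQz \, ]$, for any polytope $P$ and any symmetric matrix $Q$.

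\subsection{Quantiles of a convex function}

We shall use the following consequences of Pr\'ekopa's theorem.

\begin{lemma} \label{lm:quantile} \rm
Let $g : \R^d \to \R$ be convex and let ${\cal Z} = g(\wt{\xi})$. The distribution function $\Phi$ of ${\cal Z}$ is continuous at every $t > \operatorname{ess\,inf} {\cal Z}$, and $\VaR_{\alpha}({\cal Z})$ is a convex function of $\log \alpha$. If ${\cal Z}_j \to {\cal Z}$ in distribution, then $\VaR_{\alpha}({\cal Z}_j) \to \VaR_{\alpha}({\cal Z})$ for all $\alpha \in (0,1)$. In particular, $q_{\alpha}$ is continuous on $X$.
\end{lemma}

\noindent {\bf Proof.} The function $\log \Phi$ is concave by \cite{Prekopa73}, so it is continuous in the interior of its domain. The epigraph of $a \mapsto \VaR_{e^a}({\cal Z})$ is the convex set $\{ (a,t) \mid a < 0, \ \log \Phi(t) \geq a \}$. Hence the quantile function of ${\cal Z}$ is continuous on $(0,1)$. Convergence in distribution implies convergence of the quantiles at each continuity point. \hfill $\Box$

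\section{Proof of Weak Convexity} \label{sec:proof}

We use three known inequalities. Let $\nu$ be a probability measure on $\R^d$ with a log-concave density, and let $W_2$ be the quadratic Wasserstein distance.

\begin{description}
\item[\rm (F1)] There is a universal constant $C_0$ with the following property. If $\Cov(\nu) \preceq s^2 I$, then the Poincar\'e inequality $\Var_{\nu}(g) \leq C_{\nu} \, \E_{\nu} \| \nabla g \|^2$ holds for locally Lipschitz $g$ with $C_{\nu} = C_0 s^2$.
\item[\rm (F2)] If $\nu$ satisfies the Poincar\'e inequality with constant $C_{\nu}$, then $W_2(\nu,g\nu)^2 \leq 2 C_{\nu} \Var_{\nu}(g)$ for every probability density $g$ relative to $\nu$ \cite{Liu20}.
\item[\rm (F3)] If $\nu$ is $\sigma$-strongly log-concave, then $W_2(\nu,g\nu)^2 \leq 2\sigma^2 \, \E_{\nu}[ \, g \log g \, ]$ for every such $g$ \cite{OttoVillani00}.
\end{description}

\noindent Statement (F1) is the Kannan--Lov\'asz--Simonovits conjecture, which has recently been proved; see \cite[Theorem~1.1]{BKL26} and also \cite{BK26}. The earlier bound of Klartag \cite{Klartag23} gives (F1) with $C \log(2d)$ in place of $C_0$, and this would change our estimates only by logarithmic factors. The results for strongly log-concave distributions do not use (F1).

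\gap

We first analyze a smooth model. Call $\theta : \R \to \R_+$ a {\sl penalty} if it is smooth and convex, vanishes on $(-\infty,0]$, and is affine with positive slope for large arguments. The function $e^{-\theta}$ will replace the indicator function of $(-\infty,0]$.

\subsection{A trace inequality}

In the next lemma, the weight $w$ is a smoothed measure on the boundary of the convex set $\{ F \leq 0 \}$. The proof adapts the transport argument of Cordero-Erausquin \cite{Cordero02}; transport has also been used for trace inequalities of Sobolev type in \cite{MaggiVillani05}.

\begin{lemma} \label{lm:trace} \rm
Let $V$ and $F$ be smooth convex functions on $\R^d$, and let $\theta$ be a penalty. Let $\nu$ be a probability measure with density proportional to $e^{-U}$, where $U = V + \theta(F)$, and put $w \triangleq \theta'(F)$. Suppose that $\Delta > 0$ and that $K \triangleq \{ F \leq -\Delta \}$ has measure $\nu(K) = e^{-\kappa} > 0$. Let $\nu_K$ be $\nu$ conditioned on $K$. Then
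\begin{equation} \label{eq:trace}
\Delta \, \E_{\nu}[ \, w \, g \, ] \, \leq \, \kappa \, \E_{\nu} \, g + W_2(\nu,\nu_K) \left( \E_{\nu} \| \nabla g \|^2 \right)^{1/2}
\end{equation}
for every locally Lipschitz $g \geq 0$ such that $g$ and $\| \nabla g \|$ belong to $L^2(\nu)$.
\end{lemma}

\noindent {\bf Proof.} Let $T = \nabla \phi$ be the optimal transport map from $\nu$ to $\nu_K$. The convex function $\phi$ is finite on $\R^d$ because $\nu$ has full support. Almost everywhere, $T(\xi) \in K$ and
\[
e^{-U(\xi)} \, = \, e^{\kappa - U(T(\xi))} \det \nabla^2 \phi(\xi),
\]
where $\nabla^2\phi$ is the Alexandrov Hessian \cite[Theorem~4.8]{Villani03}. Since $\log \det M \leq \operatorname{tr}(M - I)$ for $M \succ 0$,
\begin{equation} \label{eq:upper}
U(T) - U \, \leq \, \kappa + \operatorname{tr}( \nabla^2 \phi - I ).
\end{equation}
We next bound $U(T) - U$ from below. We have $\theta(F(T)) = 0$ and
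\[
\nabla F^T (T - \xi) \, \leq \, F(T) - F \, \leq \, -\Delta - F.
\]
Also $r\theta'(r) \geq \theta(r)$ for all $r$, because $\theta$ is convex and $\theta(0) = 0$. Together with the convexity of $V$, these facts give
\begin{equation} \label{eq:lower}
U(T) - U - \nabla U^T (T - \xi) \, \geq \, -\theta(F) + \theta'(F) \, ( F + \Delta ) \, \geq \, \Delta \, w .
\end{equation}
Suppose that $g$ has compact support. The function $\operatorname{tr} \nabla^2\phi$ is at most the distributional divergence of $T$. Therefore (\ref{eq:upper}), (\ref{eq:lower}) and an integration by parts yield
\[
\Delta \, \E_{\nu}[wg] \, \leq \, \E_{\nu}\left[ \, g \left( \kappa + \operatorname{tr}(\nabla^2\phi - I) - \nabla U^T(T - \xi) \right) \right]
\, \leq \, \kappa \, \E_{\nu} \, g - \E_{\nu}[ \, \nabla g^T (T - \xi) \, ].
\]
The Cauchy--Schwarz inequality gives (\ref{eq:trace}). For general $g$, multiply by cutoff functions that increase to $1$ and whose gradients tend uniformly to $0$. \hfill $\Box$

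\subsection{The second derivative in the smooth model} \label{subsec:smooth}

In this subsection, $\mu$ has a density $e^{-V}$ with $V$ smooth and convex on $\R^d$. The loss $f$ is smooth and satisfies (A1), and its derivatives grow at most polynomially in $\xi$, locally uniformly in $x$. Given a penalty $\theta$, put
\[
U(x,t,\xi) \, \triangleq \, V(\xi) + \theta( f(x,\xi) - t ), \qquad
\Psi(x,t) \, \triangleq \, -\log \int e^{-U(x,t,\xi)} \, d\xi .
\]
All moments of $\mu$ are finite, so we may differentiate under the integral sign.

\gap

Fix $(x,t)$. Let $\nu$ be the log-concave probability measure with density $e^{\Psi - U}$, and let
\[
w \, \triangleq \, \theta'( f(x,\bullet) - t ), \qquad p \, \triangleq \, \E_{\nu} \, w \, = \, -\partial_t \Psi(x,t).
\]
For a unit vector $h$ and a scalar $k$, let $\Psi''(h,k)$ be the second derivative of $s \mapsto \Psi(x+sh,t+sk)$ at $s = 0$.

\begin{proposition} \label{pr:second} \rm
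Suppose that $\Delta > 0$ and $\chi > 0$ satisfy
\begin{equation} \label{eq:chi}
(1 + \chi) \ \mu\{ \, \xi \mid f(x,\xi) \leq t - \Delta \, \} \, \geq \, e^{-\Psi(x,t)} .
\end{equation}
\begin{description}
\item[\rm (a)] Suppose that (A2) holds and that $\nu$ satisfies the Poincar\'e inequality with constant $C_{\nu}$. Let $\tau \triangleq 3\sqrt{\chi C_{\nu}}/\Delta$ and $G_{\nu}^2 \triangleq \E_{\nu} \Gamma_h^2$. Then $p \leq \sqrt{\chi}/\Delta$, and
\[
| \nabla_x \Psi^T h | \, \leq \, p \, G_{\nu} + L\tau, \qquad
\Psi''(h,k) \, \geq \, -2L^2\tau^2 - 2L\tau \, p \, ( G_{\nu} + |k| ).
\]
\item[\rm (b)] Suppose that $\nabla^2 V \succeq \sigma^{-2} I$, and let $\kappa \triangleq \log(1+\chi)$. Then $\Psi''(h,k) \geq -\kappa(\kappa+2) L^2\sigma^2/\Delta^2$.
\end{description}
\end{proposition}

\noindent {\bf Proof.} In this proof, expectations are taken under $\nu$, the symbol $\nabla$ without a subscript refers to $\xi$, and dots denote derivatives in $s$. We have
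\[
\Psi''(h,k) \, = \, \E \, \ddot{U} - \E R^2, \qquad \mbox{where} \quad \dot{U} \, = \, w \, ( \nabla_x f^T h - k ) \quad \mbox{and} \quad R \, \triangleq \, \dot{U} - \E \, \dot{U} .
\]
Let ${\cal L}u \triangleq \operatorname{tr} \nabla^2 u - \nabla U^T \nabla u$. For $u \in C_c^{\infty}(\R^d)$ and smooth $g$, integration by parts gives
\[
\E[ \, g \, {\cal L}u \, ] \, = \, -\E[ \, \nabla g^T \nabla u \, ], \qquad
\E ({\cal L}u)^2 \, = \, N^2 + \E[ \, \nabla u^T \nabla^2 U \, \nabla u \, ],
\]
where $N^2 \triangleq \E \| \nabla^2 u \|_F^2$ and $\| \bullet \|_F$ is the Frobenius norm. Expanding $\E( R - {\cal L}u )^2$, we obtain
\[
\Psi''(h,k) + \E( R - {\cal L}u )^2 \, = \, N^2 + \E\left[ \, \ddot{U} + 2 \nabla \dot{U}^T \nabla u + \nabla u^T \nabla^2 U \, \nabla u \, \right].
\]
The bracket is the second derivative of $U$ in the direction $(h,k,\nabla u(\xi))$. By (A1) and $\theta'' \geq 0$,
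\begin{equation} \label{eq:variation}
\Psi''(h,k) + \E( R - {\cal L}u )^2 \, \geq \, N^2 + \E[ \, \nabla u^T \nabla^2 V \, \nabla u \, ] - 2L \, \E[ \, w \, \| \nabla u \| \, ].
\end{equation}

There is a sequence of functions $u \in C_c^{\infty}$ along which ${\cal L}u \to R$ in $L^2(\nu)$. We recall the argument from \cite{CFM04}. If $g \in L^2(\nu)$ is orthogonal to every ${\cal L}u$, then $g$ is smooth by elliptic regularity and ${\cal L}g = 0$. Hence $\E \| \nabla (\zeta g) \|^2 = \E[ \, g^2 \| \nabla \zeta \|^2 \, ]$ for every cutoff function $\zeta$, which forces $g$ to be constant. Thus the functions ${\cal L}u$ are dense among the functions of mean zero.

\gap

We apply Lemma~\ref{lm:trace} with $F = f(x,\bullet) - t$. Since $\theta(F) = 0$ on $K$, condition (\ref{eq:chi}) says that $\nu(K) \geq 1/(1+\chi)$.

\gap

To prove (b), note that (F3) gives $W_2(\nu,\nu_K) \leq \sigma\sqrt{2\kappa}$. Let $M^2 \triangleq \E\|\nabla u\|^2$. The gradient of $\| \nabla u \|$ has norm at most $\| \nabla^2 u \|_F$. So by (\ref{eq:trace}), the right side of (\ref{eq:variation}) is at least
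\[
N^2 + \frac{M^2}{\sigma^2} - \frac{2L}{\Delta} \left( \kappa M + \sigma \sqrt{2\kappa} \, N \right) \, \geq \, -\frac{L^2\sigma^2}{\Delta^2} \, ( \kappa^2 + 2\kappa ).
\]
Letting ${\cal L}u \to R$ proves (b).

\gap

To prove (a), note that the density of $\nu_K$ relative to $\nu$ has variance $1/\nu(K) - 1 \leq \chi$. Also $\log(1+\chi) \leq \sqrt{\chi}$. By (F2), inequality (\ref{eq:trace}) gives
\begin{equation} \label{eq:trace2}
\E[wg] \, \leq \, \frac{\sqrt{\chi}}{\Delta} \left[ \, \E g + \left( 2 C_{\nu} \, \E\|\nabla g\|^2 \right)^{1/2} \right].
\end{equation}
The choice $g = 1$ gives $p \leq \sqrt{\chi}/\Delta$, that is, $p\sqrt{C_{\nu}} \leq \tau/3$. If $Z$ is a scalar- or vector-valued Lipschitz function, the choice $g = \| Z - \E Z \|$ and the Poincar\'e inequality give
\begin{equation} \label{eq:centered}
\E[ \, w \, \| Z - \E Z \| \, ] \, \leq \, \tau \left( \E \| \nabla Z \|_F^2 \right)^{1/2}.
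\end{equation}
With $Z = \Gamma_h$, we get $| \nabla_x \Psi^T h | \leq \E[ w \Gamma_h ] \leq p \, G_{\nu} + L\tau$. With $Z = \nabla u$, we find that the right side of (\ref{eq:variation}) is at least
\begin{equation} \label{eq:absorb}
N^2 - 2L\tau N - 2Lp \, \| \E \nabla u \| \, \geq \, -L^2\tau^2 - 2Lp \, \| \E \nabla u \| .
\end{equation}
It remains to bound $\E \nabla u$. Let $e \in \R^d$ be a unit vector and let $\ell(\xi) \triangleq e^T(\xi - \E\xi)$, so that $\E \ell^2 \leq C_{\nu}$. As ${\cal L}u \to R$,
\[
e^T \, \E \nabla u \, = \, -\E[ \, \ell \, {\cal L}u \, ] \, \longrightarrow \, -\E[ \, \ell \, \dot{U} \, ].
\]
We have $| \ell \, \dot{U} | \leq wg$ for $g \triangleq ( \Gamma_h + |k| ) \, |\ell|$. This function satisfies
\[
\E g \, \leq \, ( G_{\nu} + |k| ) \sqrt{C_{\nu}}, \qquad
\left( \E \|\nabla g\|^2 \right)^{1/2} \, \leq \, G_{\nu} + |k| + L\sqrt{C_{\nu}} .
\]
By (\ref{eq:trace2}), the limit of $\| \E \nabla u \|$ is at most $\tau ( G_{\nu} + |k| + L\sqrt{C_{\nu}} )$. Substituting this into (\ref{eq:absorb}) and using $p\sqrt{C_{\nu}} \leq \tau/3$ proves (a). \hfill $\Box$

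\subsection{VaR and the probability function}

The bounds of Proposition~\ref{pr:second} do not depend on the penalty or on the degree of smoothness. We can therefore return to the setting of Section~\ref{sec:functions}.

\begin{theorem} \label{th:VaR} \rm
Let $\mu$ be log-concave and let $f$ satisfy (A1). Let $\alpha \in (0,1)$ and $0 < \delta \leq \frac{1}{2}\min(\alpha,1-\alpha)$. Suppose that, for all $x \in X$,
\begin{equation} \label{eq:gaps}
q_{\alpha}(x) - q_{\alpha - \delta}(x) \, \geq \, \Delta_- \, > \, 0 \quad \mbox{and} \quad q_{\alpha + \delta}(x) - q_{\alpha}(x) \, \leq \, \Delta_+ .
\end{equation}
\begin{description}
\item[\rm (a)] If (A2) holds and $\Cov(\mu) \preceq \sigma^2 I$, then $q_{\alpha}$ is $\rho$-weakly convex and $\Lambda$-Lipschitz on $X$, with
\[
\rho \, = \, \frac{C}{\alpha^{3/2}} \left[ \, \frac{L^2\sigma^2\Delta_+}{\Delta_-^2} + \frac{\sqrt{\delta} \, L\sigma G}{\Delta_-} \, \right], \qquad
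\Lambda \, = \, \frac{G}{\sqrt{\alpha}} + \frac{C L \sigma \Delta_+}{\sqrt{\delta} \, \Delta_-} .
\]
\item[\rm (b)] If $\mu$ is $\sigma$-strongly log-concave, then $q_{\alpha}$ is $\rho$-weakly convex on $X$, with $\rho = 5 L^2\sigma^2 \Delta_+/\Delta_-^2$.
\end{description}
\end{theorem}

\noindent {\bf Proof.} It suffices to work on a compact segment $S \subset X$, with unit direction $h$.

\gap

{\sl Smoothing.} For small $\eta > 0$, let $f^{\eta}$ be the convolution of $f$ with a smooth probability density supported in the $\eta$-ball of $\R^{n+d}$. Let $\mu^{\eta}$ be the distribution of $\wt{\xi}^{\eta} \triangleq \wt{\xi} + \eta \wt{\zeta}$, where $\wt{\zeta}$ is an independent standard normal vector. Near $S$, the pair $(f^{\eta},\mu^{\eta})$ satisfies the hypotheses of Subsection~\ref{subsec:smooth}. Indeed, (A1) is preserved by averaging translates, and the derivatives of $f^{\eta}$ grow at most linearly in $\xi$ because $f$ does.

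If (A2) holds, it persists with $\Gamma_h + L\eta$ and $G + L\eta(1+\sqrt{d})$ in place of $\Gamma_h$ and $G$. The covariance bound and strong log-concavity both persist with $\sigma^2 + \eta^2$ in place of $\sigma^2$; see \cite{SaumardWellner14}. These changes vanish as $\eta \downarrow 0$, and we omit them from the notation.

Fix a penalty $\theta$. Let $\wt{z} \geq 0$ be an independent random variable with $\IP\{ \wt{z} \geq r \} = e^{-\theta(r)}$. Define $\Psi$ from $f^{\eta}$, $\mu^{\eta}$ and the penalty $\theta(\bullet/\eta)$. Then
\begin{equation} \label{eq:soft}
e^{-\Psi(x,t)} \, = \, \IP\{ \, f^{\eta}(x,\wt{\xi}^{\eta}) - \eta \wt{z} \, \leq \, t \, \}.
\end{equation}
Let $q_a^{\eta}(x)$ be the $a$-quantile of the random variable in (\ref{eq:soft}), and let $\bar{q}_a^{\, \eta}(x)$ be that of $f^{\eta}(x,\wt{\xi}^{\eta})$. As $\eta \downarrow 0$ and $x \to \bar{x}$, both random variables converge almost surely to $f(\bar{x},\wt{\xi})$. By Lemma~\ref{lm:quantile}, both $q_a^{\eta}$ and $\bar{q}_a^{\, \eta}$ converge to $q_a$ uniformly on $S$. Fix $\Delta \in (0,\Delta_-)$ and $\Delta' > \Delta_+$. For all small $\eta$,
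\begin{equation} \label{eq:softgaps}
q_{\alpha}^{\eta} - \bar{q}_{\alpha-\delta}^{\, \eta} \, \geq \, \Delta \quad \mbox{and} \quad q_{\alpha+\delta}^{\eta} - q_{\alpha}^{\eta} \, \leq \, \Delta' \quad \mbox{on } S.
\end{equation}

{\sl Implicit differentiation.} Let $x \in S$ and $t = q_{\alpha}^{\eta}(x)$, so that $e^{-\Psi(x,t)} = \alpha$. By the first inequality in (\ref{eq:softgaps}), condition (\ref{eq:chi}) holds with $\chi = \delta/(\alpha - \delta) \leq 2\delta/\alpha$. By Pr\'ekopa's theorem, $\Psi(x,\bullet)$ is convex. The second inequality in (\ref{eq:softgaps}) therefore gives
\begin{equation} \label{eq:p}
p \, \geq \, \frac{\log(1 + \delta/\alpha)}{\Delta'} \, \geq \, \frac{\delta}{2\alpha\Delta'} .
\end{equation}
By the implicit function theorem, $q_{\alpha}^{\eta}$ is smooth near $x$. Differentiating the identity $\Psi(x,q_{\alpha}^{\eta}(x)) = -\log\alpha$ shows that its first and second derivatives in the direction $h$ are
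\[
k \, = \, \frac{\nabla_x\Psi^T h}{p} \qquad \mbox{and} \qquad q'' \, = \, \frac{\Psi''(h,k)}{p} .
\]

{\sl The estimates.} In case (a), Proposition~\ref{pr:second} gives
\[
|k| \, \leq \, G_{\nu} + \frac{L\tau}{p}, \qquad q'' \, \geq \, -\frac{4L^2\tau^2}{p} - 4L\tau G_{\nu} .
\]
Since $d\nu/d\mu^{\eta} \leq 1/\alpha$, we have $G_{\nu} \leq G/\sqrt{\alpha}$ and $\Cov(\nu) \preceq (\sigma^2/\alpha) I$. By (F1) we may take $C_{\nu} = C_0\sigma^2/\alpha$, and then $\tau^2 \leq 18 \, C_0 \, \sigma^2\delta/(\alpha\Delta)^2$. With (\ref{eq:p}), this yields
\[
|k| \, \leq \, \frac{G}{\sqrt{\alpha}} + \frac{9\sqrt{C_0} \, L\sigma\Delta'}{\sqrt{\delta} \, \Delta}, \qquad
-q'' \, \leq \, \frac{144 \, C_0 \, L^2\sigma^2\Delta'}{\alpha \, \Delta^2} + \frac{17\sqrt{C_0 \delta} \, L\sigma G}{\alpha^{3/2} \Delta} .
\]
In case (b), put $r = \delta/\alpha \leq 1/2$, so that $\kappa = -\log(1-r)$. Proposition~\ref{pr:second} and (\ref{eq:p}) give
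\[
-q'' \, \leq \, \frac{\kappa(\kappa+2)}{\log(1+r)} \, \frac{L^2\sigma^2\Delta'}{\Delta^2}
\, \leq \, \frac{(\log 2)(2 + \log 2)}{\log(3/2)} \, \frac{L^2\sigma^2\Delta'}{\Delta^2} \, \leq \, \frac{5L^2\sigma^2\Delta'}{\Delta^2} .
\]
Lipschitz bounds and weak convexity pass to pointwise limits. Let $\eta \downarrow 0$, and then let $\Delta \uparrow \Delta_-$ and $\Delta' \downarrow \Delta_+$. \hfill $\Box$

\gap

For $\alpha \geq 1/2$, part (a) gives (\ref{eq:intro}). The corresponding result for the probability function needs only a lower margin.

\begin{theorem} \label{th:probability} \rm
Let $\mu$ be log-concave and let $f$ satisfy (A1). Suppose that $\IP\{ f(x,\wt{\xi}) \leq -\Delta \} \geq \beta$ for all $x \in X$, where $\Delta > 0$ and $\beta \in (0,1)$.
\begin{description}
\item[\rm (a)] If (A2) holds and $\Cov(\mu) \preceq \sigma^2 I$, then $-\log\varphi$ is $\rho$-weakly convex on $X$, with
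\[
\rho \, = \, C \ \frac{1-\beta}{\beta^2} \ \frac{L\sigma \, ( L\sigma + G )}{\Delta^2} .
\]
\item[\rm (b)] If $\mu$ is $\sigma$-strongly log-concave, the same holds with $\rho = \kappa(\kappa+2)L^2\sigma^2/\Delta^2$, where $\kappa = \log(1/\beta)$.
\end{description}
\end{theorem}

\noindent {\bf Proof.} Use the same smoothing on a segment $S$, and fix $\Delta_0 \in (0,\Delta)$. For small $\eta$ we have $\bar{q}_{\beta}^{\, \eta} \leq -\Delta_0$ on $S$. Hence $e^{-\Psi(x,0)} \geq \beta$, and (\ref{eq:chi}) holds at $t = 0$ with margin $\Delta_0$ and $\chi = (1-\beta)/\beta$. Apply Proposition~\ref{pr:second} with $k = 0$. In case (b), it gives the stated bound with $\Delta_0$ in place of $\Delta$. In case (a), we have $C_{\nu} = C_0\sigma^2/\beta$, $G_{\nu} \leq G/\sqrt{\beta}$ and $p \leq \sqrt{\chi}/\Delta_0$, so
\[
-\Psi''(h,0) \, \leq \, \frac{1-\beta}{\beta^2\Delta_0^2} \left( \, 18 \, C_0 L^2\sigma^2 + 6\sqrt{C_0} \, L\sigma G \, \right).
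\]
By Lemma~\ref{lm:quantile}, the distribution function of $f(x,\wt{\xi})$ is continuous at $0$. Thus (\ref{eq:soft}) shows that $\Psi(x,0) \to -\log\varphi(x)$ as $\eta \downarrow 0$. Finally let $\Delta_0 \uparrow \Delta$. \hfill $\Box$

\gap

Locally, the margins in both theorems exist unless the threshold is at or below the essential infimum of the loss.

\begin{corollary} \label{co:local} \rm
Let $\mu$ be log-concave and let (A1) and (A2) hold. Then $q_{\alpha}$ is weakly convex near every $\bar{x}$ with $q_{\alpha}(\bar{x}) > \operatorname{ess\,inf} f(\bar{x},\wt{\xi})$, and $-\log\varphi$ is weakly convex near every $\bar{x}$ with $\IP\{ f(\bar{x},\wt{\xi}) < 0 \} > 0$. In particular, if $f(x,\wt{\xi})$ has no atoms for any $x \in X$, then $q_{\alpha}$ is dc on $X$ for every $\alpha \in (0,1)$.
\end{corollary}

\noindent {\bf Proof.} In the first case, the distribution function is continuous at $q_{\alpha}(\bar{x})$, so $q_{\alpha-\delta}(\bar{x}) < q_{\alpha}(\bar{x})$. In the second case, $q_{\beta}(\bar{x}) < 0$ for some $\beta$. The quantiles are continuous in $x$, so the theorems apply on a ball around $\bar{x}$. A locally dc function on an open convex set is dc \cite{Hartman59}. \hfill $\Box$

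\section{A Study of the Modulus} \label{sec:modulus}

We now express the quantile gaps through the data in two basic models. We use two facts about a log-concave random variable with standard deviation $s$: its density is at most $1/s$, and it deviates from its mean by more than $rs$ with probability at most $e^{1-r}$ \cite[Section~5]{LovaszVempala07}. In the next two subsections, $\delta = \frac{1}{2}\min(\alpha,1-\alpha)$, and $C_{\alpha}$ denotes constants that depend only on $\alpha$.

\subsection{Portfolios}

The next result gives a global dc decomposition of the VaR. It is a counterpart, without symmetry, of the convexity theorem in \cite{LagoaLiSznaier05,MeyerReisner91}.

\begin{corollary} \label{co:portfolio} \rm
For every log-concave random vector $\wt{\xi}$, in any dimension, the function
\[
x \, \mapsto \, \VaR_{\alpha}( x^T\wt{\xi} \, ) + C_{\alpha} \std( x^T\wt{\xi} \, )
\]
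is convex on the whole space.
\end{corollary}

\noindent {\bf Proof.} After an affine change of variables, and after adding an independent coordinate if necessary, we may assume that $d \geq 2$ and that $\wt{\xi}$ has mean zero and identity covariance. Then $\std(x^T\wt{\xi}) = \|x\|$ and $L = \sigma = G = 1$. Consider the open ball of radius $1/2$ around a unit vector $e$. By the density bound and Chebyshev's inequality, (\ref{eq:gaps}) holds there with $\Delta_- = \delta/2$ and $\Delta_+ = 4/\sqrt{\delta}$. Hence $q_{\alpha}$ is $\rho$-weakly convex on this ball, with $\rho$ depending only on $\alpha$.

Put $g \triangleq q_{\alpha} + 2\rho\|\bullet\|$, and let $e'$ be a unit vector orthogonal to $e$. For $|s| < 1/2$, the second derivative of $\sqrt{1+s^2}$ exceeds $1/2$, so $s \mapsto g(e + se')$ is convex. By positive homogeneity, $g$ is convex on the planar cone generated by this segment. Since $e$ and $e'$ are arbitrary, $g$ is convex on every line that misses the origin. By continuity, it is convex on all lines. \hfill $\Box$

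\subsection{Joint linear chance constraints}

Let $f(x,\wt{\xi}) = \max_{1 \leq i \leq m} ( \wt{a}_i^T x - \wt{b}_i )$. The constraint $\IP\{ \wt{A}x \leq \wt{b} \} \geq \alpha$ is then equivalent to $q_{\alpha}(x) \leq 0$. Let $L^2$ be the largest eigenvalue among the matrices $\Cov(\wt{a}_i)$. By Lemma~\ref{lm:composite} and the tail bound, (A1) and (A2) hold with this $L$, with $\sigma = 1$, and with $G = \max_i \| \E \, \wt{a}_i \| + CL\log(2m)$.

\begin{corollary} \label{co:joint} \rm
Suppose that $0 < s_- \leq \std( \wt{a}_i^Tx - \wt{b}_i ) \leq s_+$ for all $i$ and all $x \in X$. For arbitrary dependence among the entries of $(\wt{A},\wt{b})$, the function $q_{\alpha}$ is $\rho$-weakly convex on $X$, with
\[
\rho \, = \, \left\{ \begin{array}{ll}
C_{\alpha} \, L^2 s_+ \log(2m) / s_-^2 & \mbox{if $(\wt{A},\wt{b})$ is jointly Gaussian,} \\ [5pt]
C_{\alpha} \left( \, m^2 L^2 s_+/s_-^2 + m L G / s_- \, \right) & \mbox{if $(\wt{A},\wt{b})$ is jointly log-concave.}
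\end{array} \right.
\]
\end{corollary}

\noindent {\bf Proof.} In the coordinates of Lemma~\ref{lm:composite}, $f(x,\bullet)$ is $s_+$-Lipschitz. The Poincar\'e and Chebyshev inequalities allow us to take $\Delta_+ = Cs_+/\sqrt{\delta}$. If the density of $f(x,\wt{\xi})$ is at most $B$, we can take $\Delta_- = \delta/B$. A union bound gives $B = m/s_-$. In the Gaussian case, Nazarov's inequality \cite{CCK17} gives $B = ( \sqrt{2\log m} + 2 )/s_-$. Apply Theorem~\ref{th:VaR}. \hfill $\Box$

\gap

{\bf Remark.} The Gaussian modulus does not involve the means, and it scales linearly with the noise. Hence, under the hypothesis of Corollary~\ref{co:joint}, the sum of $q_{\alpha}$ and a strongly convex cost is convex once the noise is scaled down sufficiently. \hfill $\Box$

\subsection{Sharpness} \label{subsec:sharp}

Two independent rows are enough to attain the bound in Theorem~\ref{th:VaR}(a).

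\begin{proposition} \label{pr:sharp} \rm
Let $\alpha \in [1/2,1)$ and let $L$, $\sigma$ and $\Delta$ be positive. There is a model with $n = 1$, $d = 2$, $\Delta_- = 0.4\Delta$ and $\Delta_+ = \Delta$ in which Theorem~\ref{th:VaR}(a) gives $\rho \leq CL^2\sigma^2/\Delta$, while $q_{\alpha}''(0) = -\sqrt{\alpha} \, L^2\sigma^2/\Delta$.
\end{proposition}

\noindent {\bf Proof.} By rescaling $x$, $\xi$ and $f$, it suffices to treat $L = \sigma = \Delta = 1$. Let $\wt{\xi}_1$ and $\wt{\xi}_2$ be independent standard exponential variables. Put $t_0 \triangleq -\log(1 - \sqrt{\alpha})$, $c \triangleq t_0 - \sqrt{\alpha}$, and
\[
f(x,\xi) \, \triangleq \, \max\{ \, (1+x)\xi_1 - cx, \ (1-x)\xi_2 + cx \, \} .
\]
Take $\delta = (1-\alpha)/2$. Since $q_a(0) = \log(1+\sqrt{a}) - \log(1-a)$, the lower gap at $x = 0$ is at least $\log(3/2) > 0.4$ and the upper gap is less than $1$. So (\ref{eq:gaps}) holds near $0$. Assumption (A2) holds with $\Gamma_h(\xi) = \max_i |\xi_i - c|$. Thus $G \leq C\log(1/\delta)$, so $\sqrt{\delta} \, G \leq C$ and $\rho \leq C$.

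Near $0$, the function $q_{\alpha}$ is smooth and even. It satisfies $H(r(x)) + H(r(-x)) = \log\alpha$, where
\[
H(r) \, \triangleq \, \log(1 - e^{-r}), \qquad r(x) \, \triangleq \, \frac{q_{\alpha}(x) + cx}{1+x} .
\]
We have $r(0) = t_0$, $r'(0) = -\sqrt{\alpha}$ and $r''(0) = q_{\alpha}''(0) + 2\sqrt{\alpha}$. Also $H''(t_0) = -H'(t_0)/\sqrt{\alpha}$. Differentiating the equation twice gives $r''(0) = \sqrt{\alpha}$, that is, $q_{\alpha}''(0) = -\sqrt{\alpha}$. \hfill $\Box$

\gap

{\bf Remarks.} First, the computation of $q_{\alpha}''(0)$ is valid for all $\alpha \in (0,1)$. Therefore the single loss
\[
\max\{ \, (x_3+x_1)\xi_1 - x_2, \ (x_3-x_1)\xi_2 + x_2 \, \}
\]
has a nonconvex VaR at every level. Weak convexity cannot be improved to convexity by raising $\alpha$.

Second, this VaR is positively homogeneous. If it were weakly convex near $x = 0$, scaling would make it convex. The loss is constant at $x = 0$, so the hypothesis on $\bar{x}$ in Corollary~\ref{co:local} cannot be removed.

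Third, a continuous density is not enough even for the dc property. Let $f(x,\xi) = \max(\xi_1 - x,\xi_2)$. Let $\wt{\xi}_2$ be standard normal with distribution function $\Phi_2$, and let $\wt{\xi}_1$ be independent with a positive continuous density $\Phi_1'$ of unbounded variation on every interval. Differentiating $\Phi_1(q_{\alpha}+x)\Phi_2(q_{\alpha}) = \alpha$ gives $-1 < q_{\alpha}' < 0$ and
\[
\frac{\Phi_1'}{\Phi_1}(q_{\alpha}+x) \, = \, -\frac{q_{\alpha}'}{1+q_{\alpha}'} \ \frac{\Phi_2'}{\Phi_2}(q_{\alpha}).
\]
Hence $q_{\alpha}'$ has unbounded variation on every interval, and $q_{\alpha}$ is nowhere dc.

Fourth, Proposition~\ref{pr:sharp} concerns comparable gaps. We do not know whether the dependence on the ratio $\Delta_+/\Delta_-$, or on $G$, is optimal. \hfill $\Box$

\section{Computation of Directional Stationary Points} \label{sec:computation}

Assume the hypotheses of Theorem~\ref{th:VaR}(a), with $\rho > 0$, and write $q = q_{\alpha}$. We minimize $q$ over a compact convex set $S$ whose closed $r_0$-neighborhood lies in $X$. The distribution is accessed only through samples. For $x \in S$, let
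\[
{\cal M}(x) \, \triangleq \, \min_{y \in S} \ \left[ \, q(y) + \rho \, \| y - x \|^2 \, \right],
\]
and let $\wh{x}$ be the unique minimizer. It satisfies $q'(\wh{x}; y - \wh{x}) \geq -2\rho\|\wh{x} - x\| \, \|y - \wh{x}\|$ for all $y \in S$. So if $\rho\|\wh{x} - x\| \leq \varepsilon$, then $x$ is within $\varepsilon/\rho$ of a point at which no feasible unit direction has slope below $-2\varepsilon$.

\gap

The following method combines the gradient estimator of \cite{FlaxmanKalaiMcMahan05} with the analysis of \cite{DavisDrusvyatskiy19}. At $x^j \in S$, draw $e$ uniformly from the unit sphere. Estimate $q(x^j \pm re)$ by the empirical $\alpha$-quantiles $\wh{q}_{\pm}$ of $M$ fresh losses each. Let $D$ be the projection of $(\wh{q}_+ - \wh{q}_-)/(2r)$ onto $[-\Lambda,\Lambda]$, and let $x^{j+1}$ be the projection of $x^j - \lambda n D e$ onto $S$.

\begin{proposition} \label{pr:algorithm} \rm
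Let $0 < \varepsilon \leq \Lambda$ and $B > q(x^0) - \min_S q$. Choose
\[
r = \min\left\{ r_0, \frac{\varepsilon^2}{16\rho\Lambda} \right\}, \qquad
\lambda = \frac{\varepsilon^2}{4\rho n^2\Lambda^2}, \qquad
J = \left\lceil \frac{4B}{\lambda\varepsilon^2} \right\rceil,
\]
\[
\gamma = \delta \min\left\{ 1, \frac{r\varepsilon^2}{64 n\Lambda\Delta_+} \right\}, \qquad
M = \left\lceil \frac{\log(128 n\Lambda^2/\varepsilon^2)}{2\gamma^2} \right\rceil .
\]
If $x$ is drawn uniformly from $x^0,\ldots,x^{J-1}$, then $\E[ \, \rho^2\|\wh{x} - x\|^2 \, ] \leq \varepsilon^2$. The number $2JM$ of samples is polynomial in $n$, $\rho$, $\Lambda$, $B$, $\Delta_+$, $1/\delta$, $1/r_0$ and $1/\varepsilon$, with no further dependence on $d$.
\end{proposition}

\noindent {\bf Proof.} By the convexity statement in Lemma~\ref{lm:quantile}, $| q_{\alpha \pm \gamma} - q_{\alpha} | \leq 4\Delta_+\gamma/\delta$. By the Dvoretzky--Kiefer--Wolfowitz inequality, each empirical quantile lies between $q_{\alpha-\gamma}$ and $q_{\alpha+\gamma}$ with probability at least $1 - 2\exp(-2M\gamma^2)$.

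Let $q^r(x)$ be the average of $q$ over the ball of radius $r$ around $x$. This function is $\rho$-weakly convex on $S$ and differs from $q$ by at most $\Lambda r$. Its gradient is the expectation of $n \, [ \, q(x+re) - q(x-re) \, ] \, e/(2r)$. Therefore $g^j \triangleq nDe$ satisfies $\|g^j\| \leq n\Lambda$ and
\[
\left\| \, \E[ \, g^j \mid x^j \, ] - \nabla q^r(x^j) \, \right\| \, \leq \, n \left[ \, \frac{4\Delta_+\gamma}{\delta r} + 8\Lambda \exp(-2M\gamma^2) \, \right] \, \leq \, \frac{\varepsilon^2}{8\Lambda} .
\]
Put $v \triangleq \wh{x}^j - x^j$. From $q(\wh{x}^j) + \rho\|v\|^2 \leq q(x^j)$ we get $\|v\| \leq \Lambda/\rho$. By weak convexity, we also get $\nabla q^r(x^j)^Tv \leq -\frac{\rho}{2}\|v\|^2 + 2\Lambda r$. The projection is nonexpansive, so ${\cal M}(x^{j+1}) \leq q(\wh{x}^j) + \rho\|v + \lambda g^j\|^2$. Consequently,
\[
\E[ \, {\cal M}(x^{j+1}) \mid x^j \, ] \, \leq \, {\cal M}(x^j) - \lambda\rho^2\|v\|^2 + \lambda \left( 4\rho\Lambda r + \frac{\varepsilon^2}{4} + \rho\lambda n^2\Lambda^2 \right).
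\]
The expression in parentheses is at most $3\varepsilon^2/4$. Sum over $j$ and use ${\cal M}(x^0) - {\cal M}(x^J) \leq B \leq \lambda J\varepsilon^2/4$. \hfill $\Box$

\gap

We have not optimized the exponents. The guarantee is one of stationarity for the true VaR; it does not assert global optimality.

\section{Quadratic Recourse with Random Objective and Constraints} \label{sec:recourse}

In \cite{NPR19}, the first-stage decision enters both the objective and the constraints of a possibly nonconvex quadratic program:
\[
\psi(x;\omega) \, \triangleq \, \min_z \left\{ \, (c + Bx)^Tz + \textstyle{\frac{1}{2}} \, z^TQz \, \mid \, Ax + Dz \geq b \, \right\}, \qquad \omega \, = \, (c,B,A,b) \, \in \, \R^d,
\]
where $Q$ and $D$ are fixed. In general this loss is neither convex nor concave in $\omega$, so (A1) fails. Its homogeneity nevertheless gives a qualitative result, without a dimension-free bound.

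\begin{proposition} \label{pr:recourse} \rm
Suppose that $\psi$ is finite everywhere and that $\wt{\omega}$ has a log-concave density $\pi$ on $\R^d$. Then $\VaR_{\alpha}(\psi(\bullet;\wt{\omega}))$ is dc near every point $\bar{x}$ at which its value $\bar{t}$ is nonzero.
\end{proposition}

\noindent {\bf Proof.} Let $(x,t)$ range over a small ball around $(\bar{x},\bar{t})$. Since $\psi(x;r\omega) = r^2\psi(x;\omega)$ for $r > 0$, polar coordinates give
\[
P(x,t) \, \triangleq \, \IP\{ \, \psi(x;\wt{\omega})/t > 1 \, \} \, = \, \int_{\|e\| = 1} H_e( \, \psi(x;e)/t \, ) \, de .
\]
Here $H_e(y) \triangleq \int_{y^{-1/2}}^{\infty} \pi(re) r^{d-1} dr$ for $y > 0$, and $H_e(y) \triangleq 0$ otherwise. For almost every $y > 0$ we have $H_e'(y) = \frac{1}{2}\pi(re)r^{d+2}$, where $r = y^{-1/2}$. This expression is log-concave in $r$. It is bounded by a constant $K$ independent of $e$, because $\pi$ decays exponentially. So $H_e'$ is unimodal with values in $[0,K]$. Integrating its running supremum, we obtain $H_e = H_e^1 - H_e^2$, where both functions are convex, $K$-Lipschitz, and zero at $0$.

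The optimal value of the quadratic program is a dc function of its linear term and right-hand side \cite[Corollary~10]{NPR19}. By the product formulas in \cite[Lemma~3]{NPR19}, we can write $\psi(x;e)/t = g_1 - g_2$, where $g_1$ and $g_2$ are bounded and continuous in $(x,t,e)$ and convex in $(x,t)$. Each function $H_e^i(g_1 - g_2) + K(g_1 + g_2)$ is convex, being a supremum of functions $(K+a)g_1 + (K-a)g_2 + \mbox{constant}$ with $|a| \leq K$. Integrating over $e$ shows that $P$ is dc.

We have $\IP\{ \psi(\bar{x};\wt{\omega}) < \bar{t} \, \} \leq \alpha \leq \IP\{ \psi(\bar{x};\wt{\omega}) \leq \bar{t} \, \}$, and the interior of the support of $\pi$ is connected. Hence this interior contains a point $\bar{\omega}$ with $\psi(\bar{x};\bar{\omega}) = \bar{t}$, and $\bar{\omega} \neq 0$. Shrink the ball if necessary. For $e$ near $\bar{\omega}/\|\bar{\omega}\|$, both $y = \psi(x;e)/t$ and $H_e'(y)$ are then bounded below by a positive constant. All the integrands are monotone in $t$ in the same direction. It follows that $|P(x,t) - P(x,t')| \geq c_1 |t - t'|$ for some $c_1 > 0$.

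Thus $(x,t) \mapsto (x,P(x,t))$ is locally bi-Lipschitz and dc, so its inverse is locally dc \cite{VeselyZajicek89}. Near $\bar{x}$, the VaR is the solution $t$ of $P(x,t) = 1-\alpha$ if $\bar{t} > 0$, and of $P(x,t) = \alpha$ if $\bar{t} < 0$. It is therefore dc near $\bar{x}$. \hfill $\Box$

\end{document}
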